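# A short proof of the formula core(I) = mono(K) for monomial ideals

Claude

*Autonomous unpublished manuscript*

**Abstract.** Fouli, Montaño, Polini and Ulrich proved that, under certain residual conditions, the core of a monomial ideal is the largest monomial ideal contained in a general reduction. We give a short proof under the same hypotheses. Its main step is an elementary lemma on perturbing one term of a sequence, which replaces the multiplicity estimates behind the original proof. The argument also reproves their theorem that the core is a finite intersection of general reductions.

## 1. Introduction

Throughout, $k$ is an infinite field, $R$ is a Cohen–Macaulay finitely generated $k$-algebra of dimension $d$, and $I=(f_1,\dots,f_u)$ is a proper ideal of positive height. We leave aside the trivial cases $I=0$ and $I=R$. A statement holds for a *general* point of a finite-dimensional $k$-vector space if it holds on a nonempty Zariski open subset.

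An ideal $L\subseteq I$ is a *reduction* of $I$ if $I^{n+1}=LI^n$ for some $n$. The intersection of all reductions is $\operatorname{core}(I)$. We write $\mu$ for the minimal number of generators. The residual conditions are the following.

* $I$ satisfies $G_d$ if $\mu(I_\mathfrak p)\le \operatorname{ht}\mathfrak p$ for all primes $\mathfrak p\supseteq I$ of height less than $d$.
* If $\mathfrak a\subsetneq I$ is generated by $i$ elements, then $\mathfrak a:I$ is a *geometric $i$-residual intersection* when $\operatorname{ht}(\mathfrak a:I)\ge i$ and $\operatorname{ht}(I+(\mathfrak a:I))\ge i+1$.
* $I$ is *weakly $s$-residually $S_2$* if $R/(\mathfrak a:I)$ satisfies Serre's condition $S_2$ for every geometric $i$-residual intersection with $i\le s$.

For $\lambda\in k^{d\times u}$ and a fixed $r\geq 1$, put
$$J_\lambda=\Big(\sum_j\lambda_{ij}f_j \;:\; 1\le i\le d\Big),\qquad K_\lambda=J_\lambda+(f^r).$$
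Here $f\in I$ is a fixed element lying in no $d$-dimensional minimal prime of $R$. If $R$ is positively graded over $k$ and the $f_j$ are forms of one degree, $f=0$ is also allowed. In a polynomial ring, $\operatorname{mono}(K)$ denotes the largest monomial ideal contained in $K$.

**Theorem A** [FMPU, Theorem 4.7]. *Let $R=k[x_1,\dots,x_d]$ and $\mathfrak m=(x_1,\dots,x_d)$. Let $I$ be a monomial ideal satisfying $G_d$ such that $I_\mathfrak m$ is weakly $(d-2)$-residually $S_2$. Take $r=d$. Then*
$$\operatorname{core}(I)=\operatorname{mono}(K_\lambda)\quad\text{for general }\lambda .$$

**Theorem B** [FMPU, Theorem 3.9]. *Let $R$ be any algebra as above. Suppose $I$ satisfies $G_d$ and is weakly $(d-2)$-residually $S_2$. Then there are $n$ and $r$ such that $\operatorname{core}(I)=K_{\lambda_1}\cap\dots\cap K_{\lambda_n}$ for general $(\lambda_1,\dots,\lambda_n)$. If $R$ is regular, one can take $r=d$.*

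### Previous work

Polini, Ulrich and Vitulli proved the formula of Theorem A for zero-dimensional ideals [PUV, Theorem 3.6]. To my knowledge, the only earlier proof of the general case is that of [FMPU]. It has three parts.

1. In a local ring, the core is a finite intersection of general minimal reductions. This is a theorem of Corso, Polini and Ulrich [CPU, Theorem 4.5], on which [PUV] also depends. Its proof uses the residual intersection theory of [CEU] and compares multiplicities for intersections of arbitrary, universal and general reductions.
2. This theorem is globalized, using ideals of linear type, to give Theorem B.
3. The ideal $\operatorname{mono}(K_\lambda)$ is shown to be independent of general $\lambda$, using multihomogenization, specialization of Gröbner bases and generic freeness.

### What is new

The statements are those of [FMPU]; the contribution is the proof. We obtain Theorem A without any of the three results above. We deform $d$ elements of an arbitrary reduction to generic elements of $I$, one variable at a time. A one-variable computation shows that each step raises depth by one (Lemma 4). Consequently the contraction of the generic reduction lies in every reduction (Proposition 5). Comparing the ranks of two matrices finishes the proof.

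No result of [FMPU], [PUV], [CPU] or [CEU] is assumed. Beyond textbook material we use only the Briançon–Skoda theorem. As in [FMPU], it serves only to obtain the exponent $r=d$.

Several ingredients are due to others. Contracting a generic reduction goes back to Rees and Sally [RS] for $\mathfrak m$-primary ideals. In [CPU, Theorem 4.7] the contraction is identified with the core, as a consequence of part 1 and under a "universal" residual hypothesis. Trung [T, §4] pointed out the role of the associated primes of the generic ideal. Deformations of residual intersections are studied by other methods in [H] and [HV]. Lemmas 1–3 below are known in substance; see [FMPU, Proposition 3.5], [AN] and [CEU, §3]. We include their proofs.

## 2. Standard facts

**(F1) Reductions** [HS, Chapters 5 and 8]. Being a reduction is a local property. Let $H$ be an ideal of a Noetherian local ring $(S,\mathfrak n)$. Put $F(H)=\bigoplus_n H^n/\mathfrak nH^n$ and $\ell(H)=\dim F(H)$. Then $\ell(H)\le\mu(H)$, and $\ell(H)\le \dim S$ if $H$ is proper.

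A subideal is a reduction of $H$ if and only if its image in $F(H)_1$ has no common zero on $\operatorname{Proj}F(H)$. If $\ell(H)=\mu(H)$, then $F(H)$ is a polynomial ring, so $H$ has no proper reduction. This includes the case $H=S$. A flat local extension only extends the ground field of $F(H)$, so it preserves $\ell$ and $\mu$.

**(F2) Briançon–Skoda** [LS]. If $R$ is regular, then $I^d\subseteq L$ for every reduction $L$ of $I$.

**(F3) General sections.** Let $X$ be a scheme of finite type over a field $\kappa\supseteq k$. Let $\mathcal E$ be a vector bundle of rank $\mu\ge1$ on $X$, generated by sections coming from a finite-dimensional $k$-space $V$. Then $s$ general elements of $V$ generate $\mathcal E$ outside a closed set of dimension at most $\dim X-(s-\mu+1)$. A negative bound means that the set is empty.

This is the usual dimension count. We may assume $s\ge\mu$. The $\mu\times s$ matrices of rank less than $\mu$ have codimension $s-\mu+1$. So over each point of $X$, the tuples that fail to generate have this codimension in $(V\otimes\kappa)^s$. The fiber dimension theorem gives the bound over a nonempty open subset of $(V\otimes\kappa)^s$, and such a subset contains the general point of $V^s$.

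Applying (F3) to $\mathcal O(1)$ on $\operatorname{Proj}F(I_\mathfrak p)$ gives the following.

**(F4)** If a finite-dimensional $k$-space $V\subseteq I$ generates a reduction of $I_\mathfrak p$ and $s\ge\ell(I_\mathfrak p)$, then $s$ general elements of $V$ generate a reduction of $I_\mathfrak p$.

**Lemma 1.** *For general $\lambda$, the ideal $K_\lambda$ is a reduction of $I$.*

*Proof.* In the graded case with $f=0$, the ideal $J_\lambda$ is homogeneous, so it suffices to apply (F4) at the homogeneous maximal ideal.

Otherwise, the preimage of $V(f)$ in the blowup of $I$ has dimension less than $d$. By (F3), the generators of a general $J_\lambda$, viewed as sections of $\mathcal O(1)$, have no common zero on it. By (F1), $J_\lambda$ is a reduction of $I$ at every prime containing $f$. At all other primes, both $K_\lambda$ and $I$ are the unit ideal. ∎

## 3. Consequences of the residual conditions

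In Sections 3 and 4 we assume:

> $I$ satisfies $G_d$, $\mathfrak m\supseteq I$ is a maximal ideal, and either $I$ or $I_\mathfrak m$ is weakly $(d-2)$-residually $S_2$.

Call elements $a_1,\dots,a_d$ of an ideal $H$ *relatively regular in $H$* if multiplication by $a_j$ is injective on $H/(a_i:i\in\sigma)$ whenever $\sigma\subseteq\{1,\dots,d\}$ and $j\notin\sigma$. These modules are allowed to be zero. This is an order-independent variant of a notion of Fiorentini [F].

**Lemma 2.** *Let $V\subseteq I$ be a finite-dimensional $k$-space that generates $I$ locally at all primes of height less than $d$. Then general $a_1,\dots,a_d\in V$ are relatively regular in $I_\mathfrak m$.*

*Proof.* Put $\mathfrak a_i=(a_1,\dots,a_i)$ for $0\le i\le d$. We first show that every prime $\mathfrak p\in\operatorname{Supp}(I/\mathfrak a_i)$ of height less than $d$ satisfies
$$\operatorname{ht}\mathfrak p\ge i,\qquad\text{and}\qquad \operatorname{ht}\mathfrak p\ge i+1\ \text{ if }\ \mathfrak p\supseteq I. \tag{1}$$

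Cover the open set where $V$ generates $I$ by finitely many integral locally closed subschemes $X$. Choose them so that each is contained in or disjoint from $V(I)$, and so that $I\otimes\mathcal O_X$ is a vector bundle, say of rank $\mu$. Suppose $\mathfrak p\in X$, and let $\mathfrak q$ be the generic point of $X$. By (F3) and Nakayama's lemma,
$$\operatorname{ht}(\mathfrak p/\mathfrak q)\ge i-\mu+1.$$
If $X$ misses $V(I)$, then $\mu=1$. Otherwise $\mu\le\operatorname{ht}\mathfrak q$ by $G_d$. This proves (1).

Put $M_i=(I/\mathfrak a_i)_\mathfrak m$. We claim that for $0\le i<d$,
$$\text{every associated prime of } M_i \text{ has height } i. \tag{2}$$
Statement (2) implies that $a_{i+1}$ acts injectively on $M_i$. Indeed, an associated prime contains $\mathfrak a_i$, and by (1) it does not contain $I$. If it contained $a_{i+1}$, it would lie in $\operatorname{Supp}(I/\mathfrak a_{i+1})$, contradicting (1). Applied to the finitely many orderings of a general tuple, this proves the lemma.

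We prove (2) by induction. It holds for $i=0$ because $R$ is Cohen–Macaulay. Assume it holds for some $i\le d-2$. We may suppose $M_i\ne0$. By (1), both $\mathfrak a_i:I$ and its localization at $\mathfrak m$ are geometric $i$-residual intersections. Hence $B=R_\mathfrak m/\operatorname{ann}M_i$ satisfies $S_2$. Its minimal primes have height $i$ in $R_\mathfrak m$, by (2).

The element $a=a_{i+1}$ acts injectively on the faithful $B$-module $M_i$, hence on $B$. The natural map $M_i\to B$ is injective, because its kernel is killed by $a$. Therefore $M_{i+1}$ embeds in $B/aB$.

If $\mathfrak q$ is associated to $B/aB$, then $\operatorname{depth}B_\mathfrak q=1$, so $\dim B_\mathfrak q=1$ by $S_2$. Since $R$ is Cohen–Macaulay, $\operatorname{ht}\mathfrak q=i+1$. ∎

**Lemma 3.** *If $I\subseteq\mathfrak p\subseteq\mathfrak m$ and $\mu(I_\mathfrak p)<d$, then $\ell(I_\mathfrak p)=\mu(I_\mathfrak p)$. In particular, this equality holds for every prime $\mathfrak p\subsetneq\mathfrak m$.*

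*Proof.* Let $s=\ell(I_\mathfrak p)<d$, and take $a_1,\dots,a_d$ general in the span of the $f_j$. By (F4), $a_{s+1}$ acts nilpotently on $(I/(a_1,\dots,a_s))_\mathfrak p$. By Lemma 2 it acts injectively. So this module is zero, and $\mu(I_\mathfrak p)\le s$. The last assertion follows from $G_d$ if $\mathfrak p\supseteq I$, and is trivial otherwise. ∎

## 4. Deforming to generic elements

The following lemma is the main step. It needs no hypothesis on heights or depths.

**Lemma 4.** *Let $H$ be an ideal of a Noetherian local ring $(S,\mathfrak n)$. Let $a_1,\dots,a_d$ be relatively regular in $H$, and let $b\in H$. In $T=S[t]_{(\mathfrak n,t)}$ put*
$$\alpha_1=a_1+tb,\qquad \alpha_i=a_i\quad(i>1).$$
*Then $\alpha_1,\dots,\alpha_d$ are relatively regular in $HT$. Moreover, $t$ acts injectively on $HT/(\alpha_1,\dots,\alpha_d)$, with cokernel $H/(a_1,\dots,a_d)$.*

*Proof.* Fix $\sigma\subseteq\{1,\dots,d\}$ and put $M=HT/(\alpha_i:i\in\sigma)$. Then $M/tM=H/(a_i:i\in\sigma)$.

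We show that $t$ acts injectively on $S[t]/(\alpha_i:i\in\sigma)$, and hence on $M$. This is clear if $1\notin\sigma$. Otherwise put $\mathfrak c=(a_i:i\in\sigma,\ i\ne1)$, and suppose that
$$t\,p(t)\equiv q(t)(a_1+tb)\pmod{\mathfrak cS[t]}.$$
Then $q(0)a_1\in\mathfrak c$. So $a_1$ kills the class of $q(0)b$ in $H/\mathfrak c$, which forces $q(0)b\in\mathfrak c$. We may therefore replace $q(t)$ by $q(t)-q(0)$ in the congruence. Cancelling $t$ gives $p(t)\in(\mathfrak c,\alpha_1)$, as required.

Now let $j\notin\sigma$, and let $Z$ be the kernel of $\alpha_j$ on $M$. On $M/tM$ the element $\alpha_j$ acts as $a_j$, hence injectively. So $Z\subseteq tM$. As $t$ acts injectively on $M$, this gives $Z=tZ$. By Nakayama's lemma, $Z=0$. ∎

Let $z=(z_{ij})$ be a $d\times u$ matrix of variables. Let $J_z\subseteq R[z]$ be generated by the $d$ elements $\sum_jz_{ij}f_j$. Define
$$E=\big(IR[z]/J_z\big)_{\mathfrak mR[z]},\qquad C(\mathfrak m)=\ker(I\to E).$$

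**Proposition 5.** *There is an $N$ with $\mathfrak m^NE=0$. If $L$ is a reduction of $I$ that agrees with $I$ at all primes of height less than $d$, then $C(\mathfrak m)R_\mathfrak m\subseteq L_\mathfrak m$.*

*Proof.* Let $L$ be such a reduction; for the first assertion one can take $L=I$. Apply Lemma 2 and (F4) to the span of a finite generating set of $L$. This gives $a_1,\dots,a_d\in L$ that are relatively regular in $I_\mathfrak m$ and generate a reduction of $I_\mathfrak m$.

Write $a_i=\sum_j\gamma_{ij}f_j$ with $\gamma_{ij}\in R$, and change variables to $t_{ij}=z_{ij}-\gamma_{ij}$. The generators of $J_z$ become $a_i+\sum_jt_{ij}f_j$. Put
$$T=R[t]_{(\mathfrak m,t)},\qquad M=IT/J_zT.$$
Thus $M/(t)M=(I/(a_1,\dots,a_d))_\mathfrak m$ and $M_{\mathfrak mT}=E$. We may assume $M\neq0$.

Relative regularity does not depend on the order of the terms. So we can introduce the $du$ variables $t_{ij}$ one at a time, applying Lemma 4 at each step. This yields
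$$\operatorname{depth}M\ge du. \tag{3}$$

The ideal $J_zT$ has the same image in $F(IT)_1$ as $(a_1,\dots,a_d)T$, so it is a reduction of $IT$. Let $Q$ be a prime of $T$ not containing $\mathfrak m$. Then $\mathfrak p=Q\cap R\subsetneq\mathfrak m$, and $R_\mathfrak p\to T_Q$ is flat and local. By Lemma 3 and (F1), $IT_Q$ has no proper reduction, so $M_Q=0$. Hence
$$\operatorname{Supp}M\subseteq V(\mathfrak mT). \tag{4}$$
In particular, a power of $\mathfrak m$ kills $M$ and $E$.

Every associated prime $Q$ of $M$ satisfies $\dim T/Q\ge\operatorname{depth}M$ [BH, Proposition 1.2.13]. Since $T/\mathfrak mT$ is a domain of dimension $du$, (3) and (4) force $Q=\mathfrak mT$. Therefore $M\to E$ is injective.

An element of $C(\mathfrak m)$ thus vanishes in $M$, and hence in $M/(t)M$. So its image in $R_\mathfrak m$ lies in $(a_1,\dots,a_d)R_\mathfrak m\subseteq L_\mathfrak m$. ∎

**Lemma 6.** *Suppose $f^r\in\operatorname{core}(I)$. If $g\in I\setminus C(\mathfrak m)$, then $g\notin K_\lambda$ for general $\lambda$.*

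*Proof.* Take $N$ as in Proposition 5, and work in the finite-dimensional $k$-space $I/\mathfrak m^NI$. The image of $J_\lambda$ is spanned by the vectors $h\sum_j\lambda_{ij}f_j$, where $1\le i\le d$ and $h$ runs through a basis of $R/\mathfrak m^N$. These vectors are the columns of a matrix $\Phi(\lambda)$ whose entries are linear in $\lambda$.

Suppose $g$ were in the column space of $\Phi(z)$ over $k(z)$. Clearing denominators would give
$$p(z)g\in J_z+\mathfrak m^NIR[z]\qquad\text{with } 0\ne p\in k[z].$$
Since $p\notin\mathfrak mR[z]$ and $\mathfrak m^NE=0$, this would put $g$ in $C(\mathfrak m)$. So appending the column $g$ raises the rank of $\Phi(z)$. Both ranks are preserved by a general specialization. Hence $g\notin J_\lambda+\mathfrak m^NI$ for general $\lambda$.

Finally, $J_\lambda+\mathfrak m^NI$ is a reduction of $I$ for general $\lambda$. At $\mathfrak m$ this follows from (F4), and at every other prime the two ideals are equal. So $J_\lambda+\mathfrak m^NI$ contains $f^r$, and therefore contains $K_\lambda$. ∎

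## 5. Proof of Theorem A

Let $\mathfrak p\ne\mathfrak m$ be a prime, and let $P\subsetneq\mathfrak m$ be generated by the variables that lie in $\mathfrak p$. Let $R'$ be the polynomial ring in these variables, localized at the origin. Setting the other variables equal to $1$ turns $I$ into an ideal of $R'$. Both $I_\mathfrak p$ and $I_P$ are extended from this ideal along flat local maps. By Lemma 3 and (F1),
$$\ell(I_\mathfrak p)=\ell(I_P)=\mu(I_P)=\mu(I_\mathfrak p).$$
So every reduction of $I$ agrees with $I$ away from $\mathfrak m$. Proposition 5 now gives
$$\mathfrak m^NI\subseteq C(\mathfrak m)\subseteq\operatorname{core}(I).$$

In particular, only finitely many monomials lie in $I\setminus C(\mathfrak m)$. By (F2) we have $f^d\in\operatorname{core}(I)$, so by Lemma 6 a general $K_\lambda$ contains none of these monomials. As $K_\lambda\subseteq I$, we obtain
$$\operatorname{mono}(K_\lambda)\subseteq C(\mathfrak m)\subseteq\operatorname{core}(I).$$

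Conversely, the automorphisms $x_i\mapsto c_ix_i$ with $c_i\in k^*$ permute the reductions of $I$, so they preserve the core. Since $k$ is infinite, the core is a monomial ideal. By Lemma 1 it lies in a general $K_\lambda$, and hence in $\operatorname{mono}(K_\lambda)$. ∎

## 6. Proof of Theorem B

The set $\Sigma=\{\mathfrak p\supseteq I:\mu(I_\mathfrak p)\ge d\}$ is closed. By $G_d$ its members have height $d$, so it is a finite set of maximal ideals. Sections 3 and 4 apply at every maximal ideal containing $I$. By Lemma 3, every reduction agrees with $I$ outside $\Sigma$.

Put $C=I\cap\bigcap_{\mathfrak m\in\Sigma}C(\mathfrak m)$. By Proposition 5, $C\subseteq\operatorname{core}(I)$, and $I/C$ is finite-dimensional over $k$ and killed by a power of $I$. Hence $f^r\in\operatorname{core}(I)$ for large $r$. If $R$ is regular, (F2) shows that $r=d$ suffices. Fix such an $r$.

Choose a nonempty open set $U\subseteq k^{d\times u}$ on which $K_\lambda$ is a reduction and $\dim_k K_\lambda/C$ is constant. This is possible by Lemma 1, since $K_\lambda/C$ is the column space of a matrix depending polynomially on $\lambda$.

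By Lemma 6, each nonzero vector of $I/C$ lies outside $K_\lambda/C$ for some $\lambda\in U$. So for $n=\max(1,\dim_kI/C)$, there is a point of $U^n$ at which the map
$$I/C\longrightarrow\bigoplus_{i=1}^n I/K_{\lambda_i}$$
is injective. These maps form a morphism of vector bundles on $U^n$, so injectivity is an open condition. Thus for general $(\lambda_1,\dots,\lambda_n)$,
$$C\subseteq\operatorname{core}(I)\subseteq K_{\lambda_1}\cap\dots\cap K_{\lambda_n}=C. \qquad ∎$$
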